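\documentclass[prb,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Reconstructing the Electronic Wavefunctions of Ultra-Small Conductors from Their Tunneling Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electric fields that penetrate a metallic nanoisland shift each tunneling resonance at a rate that measures one surface average of its wavefunction. We prove that the resonances contain {\em all} of the wavefunctions. For a broad class of tight-binding islands and almost every realization of the surface disorder, a single level, known on an arbitrarily small patch of gate and bias voltages, determines the Hamiltonian and its couplings to the electrodes up to one rotation of the basis. The lattice, the capacitances and the screening profile need not be known. Both voltages are needed: the entire spectrum as a function of gate voltage alone is shared by exponentially many inequivalent islands.
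\end{abstract}

\maketitle

\section{Introduction}

Single-electron tunneling resolves the individual energy levels of metallic grains a few nanometers across.\cite{RBT,vDR} In the Orthodox theory of Coulomb blockade an applied voltage moves all of these levels together. Narvaez and Kirczenow\cite{NK} observed that the fields of the electrodes reach the outermost atoms of the grain, so that each level moves at its own rate. That rate is a weighted sum of the electron density near the surface, and they proposed it as a fingerprint of the wavefunction. Much is known about the statistics of such level velocities.\cite{velocities} A velocity, however, is one diagonal matrix element. It reveals neither the signs of the amplitudes nor the couplings between levels.

Methods that do recover a Hamiltonian from energies use more control than a nanoisland offers, such as a marker field on selected sites of a known network\cite{BA} or the spectra of many submatrices.\cite{MS} Other invariants that fix a parameter-dependent Hamiltonian up to a constant rotation are studied in Ref.~\onlinecite{Zhou}. The closest results belong to the theory of symmetric determinantal representations.\cite{Catanese,Beauville,Piontkowski} With one voltage, a smooth projective spectral curve of genus $\gamma$ comes from exactly $2^\gamma$ inequivalent real models.\cite{HV,PSV} With more parameters, matrices in general position share their spectrum with only finitely many others. Uniqueness is known when the number of parameters is large enough,\cite{BR} and for general $4\times4$ families.\cite{ORSV} These theorems do not cover a nanoisland. Its Hamiltonian is sparse, and only its surface energies are random. Its couplings to the electrodes commute and are highly degenerate, which makes the projective spectral surface singular along whole lines.

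In this paper we solve the uniqueness problem under these conditions. We show that the dependence of {\em one} resonance on the gate and bias voltages fixes every wavefunction of the island, signs included, as completely as any measurement of these energies can. We also show that a finite number of resonance positions is enough, and that one voltage is not.

\section{\label{model}Environmental fields and the measured levels}

We consider the transistor of Refs.~\onlinecite{RBT} and \onlinecite{NK}. The source, drain and gate ($i=L,R,G$) are held at potentials $-V/2$, $V/2$ and $V_G$. They have capacitances $C_i$ to the island, and we write $C_\Sigma=\sum_iC_i$ and $c_i=C_i/C_\Sigma$. The interior of an island with charge $Q_P$ has the Orthodox potential $V_P=Q_P/C_\Sigma+(c_R-c_L)V/2+c_GV_G$. A fraction $\kappa_i(j)$ of the drop $V_i-V_P$ survives screening at orbital $j$. In Ref.~\onlinecite{NK} this fraction decays exponentially with depth, but its form will not matter here.

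At fixed $Q_P$ the one-electron Hamiltonian, measured from the Fermi level of $L$, is the $N\times N$ real symmetric matrix
\begin{equation}
h(x,y)=H+xU+yW,\qquad x=eV_G,\quad y=eV.
\label{h}
\end{equation}
The charging energy is included in $H$. The matrices $U$ and $W$ are diagonal. With $\kappa=\kappa_L+\kappa_R+\kappa_G$, their entries are
\begin{align}
u_j&=-c_G-\kappa_G(j)+c_G\kappa(j),\nonumber\\
w_j&=-c_R-\tfrac12c_G-\tfrac12[\kappa_R(j)-\kappa_L(j)]\nonumber\\
&\quad+\tfrac12(c_R-c_L)\kappa(j).
\label{uw}
\end{align}
Let $E_a(x,y)$ and $\psi_a(x,y)$ be the ordered eigenvalues and the normalized eigenvectors. The microscopic slope of Ref.~\onlinecite{NK} is $\langle\psi_a|U|\psi_a\rangle+c_G$.

A resonance occurs when $E_a=0$. A magnetic field $B$ that acts on the spin alone changes this condition to
\begin{equation}
E_a(x,y)=\pm g\mu_BB/2.
\label{zeeman}
\end{equation}
The Zeeman splitting therefore provides a calibrated energy axis. Following the threshold bias of one resonance as $V_G$ and $B$ are varied gives $E_a$ on an open patch of the $(x,y)$ plane. We neglect orbital magnetism and spin-orbit coupling, and treat interactions at the level of Eq.~(\ref{h}).

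We divide the orbitals into a disordered {\em shell} $\Omega$ and a {\em core} $I$, which may be empty. Then
\begin{equation}
H=H^0+\sum_{j\in\Omega}v_j|j\rangle\langle j|,
\end{equation}
where the $v_j$ are the random site energies. The real symmetric matrix $H^0$ and the profiles $u,w$ are arbitrary apart from three conditions:
\begin{enumerate}
\item[(i)] The nonzero hopping amplitudes within the shell connect the shell.
\item[(ii)] The core is screened, so that $u_j$ and $w_j$ are constant on $I$. The block $H_{II}$ has simple eigenvalues, and $H_{\Omega I}\phi\ne0$ for each of its eigenvectors $\phi$.
\item[(iii)] The points $(u_j,w_j)$ do not all lie on one line.
\end{enumerate}
Condition (ii) allows a perfectly clean core.\cite{core} If the exponential tails of the fields are kept at all depths, we take $I$ to be empty; the disorder in the interior may then be arbitrarily weak. Condition (iii) says that the two voltages act differently. For example, take one fully screened orbital, one exposed only to $L$ and one exposed only to $R$. By Eq.~(\ref{uw}) their points span a triangle of area $c_G\kappa_L\kappa_R/2\neq0$.

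Below, ``almost every $v$'' means every $v$ outside the zero set of a nonzero polynomial. A statement of this kind holds with probability one for any disorder that has a density. This includes a binary oxide with an arbitrarily small continuous spread of its site energies.

\section{Results and discussion}

We first treat the two voltages together and then the gate alone. We end with the case of finitely many measurements.

\subsection{Gate and bias voltages}

{\bf Theorem 1.} {\em Assume (i)--(iii). For almost every $v$ the following holds for each level $a$ and each nonempty open set ${\cal O}\subset\mathbb{R}^2$. Let $H',U',W'$ be any real symmetric matrices of size $N'\le N$ such that $E_a(x,y)$ is an eigenvalue of $H'+xU'+yW'$ for all $(x,y)\in{\cal O}$. Then $N'=N$, and there is a real orthogonal matrix $O$ with}
\begin{equation}
H'=OHO^T,\quad U'=OUO^T,\quad W'=OWO^T.
\label{main}
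\end{equation}

The proof is given in Appendices \ref{singular} and \ref{derivation}. The competing model is not assumed to be sparse, or to satisfy (i)--(iii). The bound on its size is needed because decoupled orbitals can always be added. Thus the smallest model that fits one resonance is the island itself.

To see what this means for the wavefunctions, group together the orbitals that have the same pair $(u_j,w_j)$. The projector $\Pi$ on such a group is a polynomial in $U$ and $W$. Equation (\ref{main}) therefore fixes all the amplitudes
\begin{equation}
\langle\psi_b(x,y)|\Pi|\psi_c(x',y')\rangle,
\label{amplitudes}
\end{equation}
for {\em all} levels $b,c$ and {\em all} voltages, up to the sign conventions of the eigenvectors. These include the weight of each level on each group, the couplings responsible for level bending and avoided crossings, and the overlaps between states at different voltages. If orbital $j$ is alone in its group, the amplitudes $\psi_b(j)$ themselves are fixed, up to the sign convention of that orbital. No more can be learned from the $E_a(x,y)$, since a rotation within a group leaves them unchanged.

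The reason for Theorem 1 can be stated briefly. With $z=(E,x,y)$, put
\begin{align}
A(z)&=E-h(x,y)=\diag(\ell_j)-H,\nonumber\\
\ell_j&=E-xu_j-yw_j,\qquad p=\det A.
\label{A}
\end{align}
The levels are the real points of the complex {\em spectral surface} $X=\{p=0\}$, and one patch of one level determines $p$. At a smooth point of $X$ the adjugate of $A$ factorizes as $\adj A=\psi\psi^T$. This defines the eigenvector $\psi$ up to a sign. The sign changes around a conical intersection of two levels, real or complex; it is the Berry phase. Two models with the same $p$ can differ only in their sign changes along closed paths on $X$. We show that they agree around every singular point, including those at infinite voltage, and that no other independent paths exist.

Some disorder realizations must be excluded. Take four orbitals with $u=(1,-1,0,0)$ and $w=(0,0,1,-1)$. Let all hopping amplitudes be $t\ne0$ except $H_{12}=-t$, and put $d_j=\ell_j-v_j$. The part of $p$ that is odd in $t$ is $-2t^3(d_1+d_2-d_3-d_4)$. It vanishes when $v_1+v_2=v_3+v_4$, and then the islands with $t$ and $-t$ have the same levels at all voltages. They are not related by Eq.~(\ref{main}): $O$ would have to be diagonal, and would preserve the product of the hopping amplitudes around each triangle.

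\subsection{Gate voltage alone}

We now set $y=0$. Let $m_1,m_2,\dots$ be the multiplicities of the distinct values of $u_j$, and define
\begin{equation}
\gamma=\sum_{r<s}m_rm_s-N+1.
\label{genus}
\end{equation}

{\bf Theorem 2.} {\em Assume (i)--(iii). For almost every $v$ there are at least $2^\gamma$ orthogonally inequivalent pairs of real symmetric $N\times N$ matrices $(H',U')$ such that $H'+xU'$ and $H+xU$ have the same spectrum for every $x$.}

This is proved in Appendix \ref{curve}. When the $u_j$ are distinct it reduces to the count of Refs.~\onlinecite{HV} and \onlinecite{PSV}. If the gate acts uniformly on $200$ of $1000$ orbitals, then $\gamma=199\times799$, which exceeds $10^5$. All of these models have the same slopes, level bending and avoided crossings as functions of $V_G$. Without prior knowledge of the island, the gate fingerprint therefore does not determine the wavefunctions. The bias dependence removes the entire ambiguity, however weakly $W$ departs from a combination of $U$ and the identity.

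\subsection{Finitely many resonance positions}

{\bf Corollary.} {\em Let $v$, $a$ and ${\cal O}$ be as in Theorem 1. For almost every choice of $(N+1)^2$ voltage settings in ${\cal O}$, Eq.~(\ref{main}) already holds for every model of size at most $N$ that reproduces $E_a$ at these settings. Within a semialgebraic family of such models of dimension $d$, $d+1$ settings suffice. Moreover, fix the $(N+1)^2$ settings and a bound on the norms of the competing matrices. There are $C,\alpha>0$ such that any model of size $N$ that reproduces the data to within $\epsilon$ satisfies Eq.~(\ref{main}) to within $C\epsilon^\alpha$.}

The proof is given in Appendix \ref{finite}. If the bonds of the lattice are known, each orbital has boundedly many neighbors and the couplings are taken to be diagonal, then $d$ is proportional to $N$.

These results establish what information the resonances contain. They do not provide an efficient algorithm, and we have not estimated $C$ or $\alpha$. Recovering remote levels from a small patch involves analytic continuation, and should be expected to demand very high precision.

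\section{Summary}

In summary, the fields that penetrate a nanoisland encode its wavefunctions completely in the positions of its tunneling resonances. For almost every surface disorder, one level followed in gate and bias voltage determines the Hamiltonian, both electrode couplings and all the amplitudes in Eq.~(\ref{amplitudes}). The gate voltage alone leaves at least $2^\gamma$ possibilities. The argument uses only time-reversal symmetry, linear coupling to local potentials and conditions (i)--(iii). It therefore applies equally to semiconductor dots and molecules described by Eq.~(\ref{h}). Extending it to spin-orbit coupling, and finding the precision needed to recover the states near the Fermi level, remain open problems.

\appendix

\section{\label{singular}Singular points of the spectral surface}

The link between symmetric determinants and their points of corank two is classical,\cite{Catanese,Beauville} and the local models below appear in Ref.~\onlinecite{Piontkowski}. Our task is to show that, in a compactification adapted to the electrodes, shell disorder allows no other singularities.

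\subsection{Points at infinite voltage}

By (iii) the $\ell_j$ span all linear functions of $z$. Hence $z\mapsto(\ell_1,\dots,\ell_N)$ embeds $\CC^3$ in $(\PP^1)^N$. Let $Z$ be a resolution of the closure of the image that is an isomorphism over $\CC^3$.\cite{Hironaka} It is a smooth projective threefold on which each $\ell_j$ is a holomorphic map to $\PP^1$. We call $Z\setminus\CC^3$ the {\em boundary}. The following definitions apply to any complex symmetric $H$.

Given $\zeta\in Z$, let $F$ be the set of $j$ for which $\ell_j(\zeta)$ is finite, and let $F^c$ be its complement. Dividing row $j$ of $A$ by $\ell_j$ for each $j\in F^c$ gives a matrix $\hat A$ that is holomorphic near $\zeta$. The local determinants $\det\hat A$ express $p$ as a section of ${\cal L}=\bigotimes_j\ell_j^*{\cal O}_{\PP^1}(1)$. We denote its zero divisor by $\bar X$.

The kernel $K$ of $\hat A(\zeta)$ consists of the vectors that are supported on $F$ and annihilated by $A_{FF}(\zeta)$. Its dimension $k$ is the {\em corank} at $\zeta$. The inverse of $A_{F^cF^c}$ is holomorphic and vanishes at $\zeta$. We eliminate this block, and then a complement of $K$ in $\CC^F$. This gives an invertible holomorphic matrix $G$ with
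\begin{equation}
G^TAG=M\oplus D\oplus A_{F^cF^c}.
\label{block}
\end{equation}
Here $D$ is holomorphic and invertible, and $M$ is a holomorphic symmetric $k\times k$ matrix with $M(\zeta)=0$.

Near $\zeta$, $\bar X$ is given by $\det M=0$, so its multiplicity is at least $k$. The scheme of corank at least two is defined by the minors of $\hat A$ of size $N-1$, or equivalently by those of $M$ of size $k-1$. To first order, a change $\delta H$ changes $M(\zeta)$ by the quadratic form $-\psi^T\delta H\psi$ on $K$.

\subsection{Local form}

{\bf Lemma 1.} {\em Let $k=2$ and let $\zeta$ be an isolated zero of $M$. Suppose that the image of the differential $d_zM$ at $\zeta$ contains two independent matrices of rank one. Then, after a holomorphic congruence,}
\begin{equation}
M=\begin{pmatrix}a&s^n\\ s^n&c\end{pmatrix}
\label{normal}
\end{equation}
{\em for some $n\ge1$ and some local coordinates $(a,c,s)$.}

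{\em Proof.} A constant congruence makes the two matrices $\diag(1,0)$ and $\diag(0,1)$. If $d_zM$ is onto, the entries of $M$ are coordinates and $n=1$. Otherwise the diagonal entries $a,c$ can be completed to coordinates $(a,c,s)$, and the off-diagonal entry has zero differential at $\zeta$. Write it as $\beta(s)+ab_1+cb_2$, with $b_i(\zeta)=0$. The function $\beta$ has a finite order $n$ because the zero is isolated.

By the implicit function theorem, the equations $t_i=-b_i(1+t_1t_2)$ have holomorphic solutions that vanish at $\zeta$. The congruence by $\left(\begin{smallmatrix}1&t_1\\ t_2&1\end{smallmatrix}\right)$ turns the off-diagonal entry into $(1+t_1t_2)\beta(s)$. It does not change the differentials of the diagonal entries at $\zeta$. Take these entries as the new $a$ and $c$, and rescale $s$ by a nonvanishing function. $\square$

We need two properties of Eq.~(\ref{normal}). First, the corank-two scheme has ideal $(a,c,s^n)$ and thus length $n$. Second, the surface $ac=s^{2n}$ is parametrized by
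\[
a=\xi^{2n},\qquad c=\eta^{2n},\qquad s=\xi\eta.
\]
It is the quotient of $\CC^2$ by $(\xi,\eta)\mapsto(\omega\xi,\omega^{-1}\eta)$, with $\omega=e^{i\pi/n}$, so its local fundamental group is $\mathbb{Z}_{2n}$. On it $\adj M=\chi\chi^T$ with $\chi=(\eta^n,-\xi^n)^T$. The generator changes the sign of $\chi$. Thus the monodromy of $\chi$ is the {\em only} nontrivial homomorphism $\mathbb{Z}_{2n}\to\{\pm1\}$.

\subsection{Effect of the disorder}

If there is a core, we temporarily add a common shift $v_0$ to its site energies. Let $\tau\in\CC^P$ denote the list of all the parameters $v_j$ and $v_0$.

{\bf Lemma 2.} {\em For $\tau$ outside a proper algebraic subset, the corank is at most two everywhere on $Z$. The points of corank one are smooth points of $\bar X$. The points of corank two are finite in number, and Lemma 1 applies to each of them.}

{\em Proof.} (a) At a point of corank $k$, the derivatives of $M$ with respect to $\tau$ span a space ${\cal Q}$ of quadratic forms on $K$. It is generated by the $\psi_j^2$ with $j\in\Omega$ and by $Q_0=\sum_{j\in I}\psi_j^2$.

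If no nonzero vector of $K$ vanishes on $\Omega$, then $k$ of the shell amplitudes are coordinates on $K$, and their squares lie in ${\cal Q}$. Otherwise, a vector of $K$ that vanishes on $\Omega$ is an eigenvector of $H_{II}$. By (ii) these vectors form one line, spanned by a real unit vector $\phi$. Then $k-1$ shell amplitudes and $\phi^T\psi$ are coordinates on $K$, and $Q_0$ equals $(\phi^T\psi)^2$ plus a form in the first $k-1$ coordinates.

In both cases $\dim{\cal Q}\ge k$, and for $k=2$ the space ${\cal Q}$ contains two independent squares. At fixed $\zeta$, the parameters that give corank $k$ therefore form a set of codimension at least $k$.

(b) For $\zeta\in\CC^3$ we claim more: corank two has codimension at least $3$, and every higher corank has codimension at least $4$. Use as parameters $d_j=\ell_j-v_j$ for $j\in\Omega$ and $d_0=\ell_I-v_0$, where $\ell_I$ is the common value of $\ell_j$ on the core. By (ii) no nonzero vector of $K$ now vanishes on $\Omega$. So at each fixed $d_0$, corank $k$ has codimension at least $k$ in the $d_j$. This proves the claim over any finite set of values of $d_0$.

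For the remaining values we eliminate the core. This leaves the matrix $\diag(d_j)-J$ on the shell, where
\[
J=H^0_{\Omega\Omega}+H^0_{\Omega I}(d_0-H^0_{II})^{-1}H^0_{I\Omega}.
\]
The entries of $J$ are rational in $d_0$ and tend to those of $H^0_{\Omega\Omega}$ at infinity. By (i), the graph of $J$ is connected for all but finitely many $d_0$. (If there is no core, $J=H^0$.)

Let $k\ge2$, and choose $k$ shell amplitudes as coordinates on $K$. If some other amplitude involves two of these coordinates, its square contains a cross term. Then the shell squares span at least $k+1$ dimensions, and such points have codimension at least $k+1$. If not, $K$ contains two vectors with disjoint supports in $\Omega$.

Consider a null vector $\psi$ with support $S\ne\Omega$. It fixes $d_j=(J\psi)_j/\psi_j$ on $S$, and these ratios do not depend on its normalization. It also obeys the nontrivial linear condition $(J\psi)_i=0$ at a site $i\notin S$ adjacent to $S$. The $d_j$ with $j\in S$ are therefore confined to a set of dimension at most $|S|-2$. Two disjoint supports give codimension at least $4$. This proves the claim.

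(c) The boundary has dimension two. By (a) and (b), the locus of corank two in $Z\times\CC^P$ has dimension at most $P$, and that of higher corank has dimension at most $P-1$. For general $\tau$ the first has a finite fiber and the second has an empty one.

Now split each locus of constant corank into finitely many smooth pieces, and apply the algebraic form of Sard's theorem to their projections on $\CC^P$. For general $\tau$, at every point above $\tau$, each variation of $\tau$ lifts to a tangent vector of the piece. Since $M$ vanishes on that piece, ${\cal Q}$ lies in the image of $d_zM$. For $k=1$ this gives $d_zM\neq0$, so $\bar X$ is smooth. For $k=2$ it gives the hypothesis of Lemma 1. $\square$

\section{\label{derivation}Derivation of Eq.~(\ref{main})}

Let $H$ be real and satisfy the conclusion of Lemma 2. The auxiliary shift $v_0$ costs nothing. Indeed, for almost every $v$ there is a real $\delta$ for which $(v_j+\delta,\,v_0=\delta)$ lies outside the exceptional set, and adding $\delta$ to $H$ does not affect the statement of Theorem 1.

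The surface $\bar X$ is a hypersurface with isolated singularities in a smooth threefold, and is therefore normal. We use a standard property of connected normal varieties: removing a proper closed analytic subset leaves them connected, and every loop can be moved off that subset.\cite{FL}

{\em Step 1: $\bar X$ is irreducible and simply connected.} The products $\prod_{j\in S}\ell_j$, over all subsets $S$ of the orbitals, span a system of sections of ${\cal L}$ that contains $p$. This system has no base points on $Z$. It embeds $\CC^3$, since it contains $1$ and every $\ell_j$.

We use the Lefschetz theorem for quasi-projective varieties:\cite{Lefschetz} a general hyperplane section of a smooth connected quasi-projective threefold is connected and has the same fundamental group as the threefold. Thus a general member $X_1$ of our system meets $\CC^3$ in a connected, simply connected surface. By Bertini's theorem $X_1$ is smooth, and it has no component in the boundary. Hence $X_1$ is itself connected and simply connected.

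Such members come arbitrarily close to $\bar X$, so $\bar X$ is connected. Being normal, it is irreducible. Choose a neighborhood of $\bar X$ that retracts onto it. Any loop in $\bar X$ can be moved into the smooth locus. By the implicit function theorem it can then be displaced onto a nearby $X_1$ contained in that neighborhood. It contracts in $X_1$, and the retraction carries this contraction to $\bar X$.

{\em Step 2: the determinants agree.} Let $h'=H'+xU'+yW'$, $A'=E-h'$ and $p'=\det A'$. The resultant of $p$ and $p'$ with respect to $E$ vanishes on ${\cal O}$, and hence identically. By Step 1, $p$ is irreducible, so it divides $p'$. Both are monic in $E$ and $N'\le N$. Therefore $N'=N$ and $p'=p$.

The terms of highest degree give $\det(E-xU'-yW')=\prod_j\ell_j$. By the theorem of Motzkin and Taussky,\cite{MT} two Hermitian matrices commute if the eigenvalues of all their linear combinations are linear in the coefficients. After a rotation we may thus assume that $U'=U$ and $W'=W$. Now $A$ and $A'$ define the same surface $\bar X$ in the same $Z$.

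{\em Step 3: the coranks agree.} At smooth points of $\bar X$ both coranks equal one. At a singular point $\zeta_i$, the matrix $A$ has the form (\ref{normal}) with an exponent $n_i$. The multiplicity there is two, so $A'$ has corank one or two.

Suppose that it has corank two, with local block $M'$. The quadratic part of $\det M'$ has rank at least two. The image of $d_zM'$ is therefore either the whole space of symmetric $2\times2$ matrices, or a plane on which the determinant is a nondegenerate form. In either case it contains two independent matrices of rank one, and Lemma 1 applies. The exponent is again $n_i$, because $2n_i$ is the order of the local fundamental group. Consequently the corank-two scheme of $A$ has total length $\sum_in_i$. That of $A'$ has length equal to the same sum, restricted to the points where $A'$ has corank two.

These two lengths are equal. To see this, let $H$ range over the space ${\cal S}$ of all complex symmetric matrices, and let ${\cal D}\subset Z\times{\cal S}$ be the scheme of corank at least two. Locally, ${\cal D}$ is defined by the submaximal minors of the Schur complement
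\[
A_{FF}-H_{FF^c}(A_{F^cF^c})^{-1}H_{F^cF}.
\]
This matrix is a submersion as a function of $(z,H)$, since $H_{FF}$ enters it additively. The submaximal minors of a generic symmetric matrix define a Cohen--Macaulay scheme of codimension three.\cite{Kutz} Hence ${\cal D}$ is Cohen--Macaulay, of pure dimension $\dim{\cal S}$.

The projection ${\cal D}\to{\cal S}$ is proper. It is therefore finite over the Zariski open set on which its fibers are finite. A finite map from a Cohen--Macaulay scheme to a smooth variety of the same dimension is flat.\cite{Matsumura} The length of the fiber is thus constant on this connected open set, which contains both $H$ and $H'$. It follows that $A'$ has corank two at {\em every} $\zeta_i$.

{\em Step 4: the relative sign is single valued.} On the smooth part of $X=\bar X\cap\CC^3$ both adjugates have rank one. Locally, $\adj A=\psi\psi^T$ and $\adj A'=\psi'\psi'^T$. The matrix
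\[
\Theta=\psi'\psi^T
\]
is nonzero and is defined up to a sign.

Fix any $\zeta\in\bar X$, possibly on the boundary, and put $\Lambda=\prod_{j\in F^c}\ell_j$. The determinant of $A_{F^cF^c}$ is $\Lambda$ times a nonvanishing holomorphic function. Equation (\ref{block}) then gives, on $X$ near $\zeta$,
\[
\adj A=\Lambda\,R\,(\adj M)\,R^T,
\]
with $R$ a holomorphic $N\times k$ matrix. The same holds for $A'$, with the same $\Lambda$ and, by Step 3, the same $k$. Therefore
\[
\Theta=\pm\Lambda\,R'\chi'\chi^TR^T,
\]
where $\chi=\chi'=1$ if $k=1$. If $k=2$, then $\chi$ and $\chi'$ both have the unique nontrivial monodromy of $\mathbb{Z}_{2n}$, so $\chi'\chi^T$ is single valued.

Every point of $\bar X$ thus has a neighborhood in which $\Theta$ has two single-valued branches on the smooth part of $X$. By normality that part can be taken to be connected. These branches define an unramified double cover of all of $\bar X$. By Step 1 the cover is trivial, and we choose one global branch. Since $\Theta_{ij}^2=(\adj A')_{ii}(\adj A)_{jj}$, it is locally bounded and grows polynomially. By normality it extends holomorphically to $X$.

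{\em Step 5: the rotation is constant.} Summing over the roots $E_b$ of $p$, define
\begin{equation}
T(x,y)=\sum_b\frac{\Theta(E_b,x,y)}{\partial_Ep(E_b,x,y)}.
\label{T}
\end{equation}
Near each point of $X$, extend $\Theta$ to a holomorphic function on $\CC^3$. Equation (\ref{T}) is then locally a sum of contour integrals $(2\pi i)^{-1}\oint\Theta\,dE/p$, so $T$ is entire on $\CC^2$. Let $\Delta=\prod_b\partial_Ep(E_b,x,y)$, which is a nonzero polynomial. The product $\Delta T$ is entire and grows polynomially, so it is a polynomial. Hence $T$ is rational and entire, and is itself a polynomial.

At real voltages with $\Delta\ne0$, the value of $\adj A/\partial_Ep$ at $E_b$ is the projector on the normalized real eigenvector $\psi_b$. The same is true of $A'$. Consequently
\[
T=\sum_b\pm\,\psi'_b\psi_b^T.
\]
This matrix is real and orthogonal, and $Th=h'T$. A polynomial that is bounded on $\mathbb{R}^2$ is constant. Thus $T$ is a constant orthogonal matrix, which proves Eq.~(\ref{main}). $\square$

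\section{\label{curve}Derivation of the count $2^\gamma$}

We use the classical construction of symmetric matrices from trace forms; see Ref.~\onlinecite{Hanselka}.

The proof of Lemma 2, with $Z$ replaced by the plane $y=0$, shows that the affine curve $p(E,x,0)=0$ is smooth for almost every $v$. The shift $v_0$ is removed as before. For almost every $v$, each block of $H$ belonging to one value of $u$ also has simple eigenvalues, as one sees by taking the $v_j$ large and far apart. At large $x$ the roots are then $E=ux+\varepsilon+O(1/x)$, with $N$ distinct real pairs $(u,\varepsilon)$.

The curve is irreducible. Two complementary factors could not meet, so their resultant would be constant. The expansion at large $x$ would then force all $u_j$ to be equal, contrary to (iii).

Let $\Gamma$ be the smooth projective model of the curve. The map $x:\Gamma\to\PP^1$ has degree $N$, has only real points over real $x$, and is unramified at infinity. Its ramification divisor ${\cal R}$ is the divisor of $\partial_Ep$ on the affine curve. Its degree is that of the discriminant, $2\sum_{r<s}m_rm_s$. By the Riemann--Hurwitz formula, $\Gamma$ has the genus $\gamma$ of Eq.~(\ref{genus}).

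Call a nonzero real rational function $\lambda$ on $\Gamma$ {\em admissible} if it is nonnegative on the real points and $\operatorname{div}\lambda=2{\cal E}-{\cal R}$ for some divisor ${\cal E}$. One such function is $\lambda_0=(\adj A)_{11}/\partial_Ep$, the squared first component of the normalized eigenvector. Its numerator is locally a square on the affine curve, and its orders at infinity are even by positivity.

Every admissible $\lambda$ yields a model. Since $\deg{\cal E}=\gamma+N-1$, the Riemann--Roch theorem gives at least $N$ independent real functions $f$ with $\operatorname{div}f\ge-{\cal E}$. For two of them, $\lambda ff'$ has poles bounded by ${\cal R}$. Its trace $\Tr(\lambda ff')$, the sum over a fiber of $x$, therefore has no pole on $\PP^1$ and is constant. Evaluation on real fibers shows that this form is positive definite, and that the space has dimension exactly $N$.

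Choose an orthonormal basis $f_i$, and set
\[
h'_{ij}(x)=\Tr(\lambda Ef_if_j).
\]
This has no finite pole and at most a simple pole at infinity, so $h'=H'+xU'$. On a general real fiber $\{q_b\}$ the matrix with entries $\sqrt{\lambda(q_b)}\,f_i(q_b)$ is orthogonal. It diagonalizes $h'$, with eigenvalues $E_b(x)$. The squared first component of the eigenvector is $\lambda f_1^2$. Hence the class of $\lambda$ modulo squares of real rational functions is an invariant of the model under rotations.

It remains to count these classes. Suppose that the real locus of $\Gamma$ has $\nu$ components. The real points of its Jacobian form the group $(\mathbb{R}/\mathbb{Z})^\gamma\times\mathbb{Z}_2^{\nu-1}$, and each is represented by a real divisor.\cite{GH} Allowing for the constant $-1$, the real functions with even divisor, modulo real squares, form a group of order $2^{\gamma+\nu}$. Each such function has a constant sign on each real component, so at least $2^\gamma$ classes are nonnegative. Multiplying them by $\lambda_0$ gives $2^\gamma$ different admissible classes. $\square$

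\section{\label{finite}Derivation of the Corollary}

We use a dimension count familiar from parameter identification,\cite{Sontag} and standard facts of semialgebraic geometry.\cite{BCR}

Consider a candidate that does not satisfy Eq.~(\ref{main}). The voltages at which it reproduces $E_a$ form a semialgebraic set. By Theorem 1 this set has no interior, so its dimension is at most one. Now consider the pairs formed by such a candidate, taken from a family of dimension $d$, and $d+1$ settings at which it reproduces $E_a$. They form a semialgebraic set of dimension at most $2d+1$. Its projection on the space of settings, whose dimension is $2d+2$, has measure zero. For unrestricted models we may take $H'$ diagonal, which gives $d=N^2+2N$ and $d+1=(N+1)^2$.

Finally, fix such settings, and restrict the candidates of size $N$ to a closed ball containing the island. Let $\epsilon$ be the largest distance, over the settings, from the measured level to the spectrum of the candidate. Let $\rho$ be the distance from the candidate to the set defined by Eq.~(\ref{main}). Both functions are continuous and semialgebraic, and $\epsilon=0$ implies $\rho=0$. The {\L}ojasiewicz inequality\cite{BCR} states that two such functions on a compact semialgebraic set obey $\rho\le C\epsilon^\alpha$ for some $C,\alpha>0$. $\square$

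\begin{thebibliography}{99}
\bibitem{core} An example is a rectangular core inside a simple cubic lattice with nearest-neighbor hopping, with $q_i-1$ sites along its three sides, where the $q_i\ge7$ are distinct primes. Its eigenvectors are products of sines and couple to every face. Its eigenvalues are proportional to $\sum_i\cos(\pi k_i/q_i)$. If two coincide, then each difference $\cos(\pi k_i/q_i)-\cos(\pi k_i'/q_i)$ is rational, because the cyclotomic fields are linearly disjoint. For a prime $q_i\ge7$ this forces $k_i=k_i'$.
\end{thebibliography}

\end{document}
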